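\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{bernstein}{Matrix Bernstein Inequality}
\newtheorem{auxinner}{Lemma}
\newenvironment{auxlemma}[1]{\renewcommand\theauxinner{#1}\auxinner}{\endauxinner}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Streaming Robust Column Subset Selection by Diagonal Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

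\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Li, Li, Mahankali and Woodruff on single-pass column subset selection in the entrywise $\ell_p$ norm, $1\le p<2$.
For $A\in\R^{d\times n}$, the algorithm selects $O(k\log 2k)$ columns whose error is within a factor $\Ot(k^{1/p-1/2})$ of the best rank-$k$ error. It uses $\Ot(dk)$ space and $\Ot(\nnz(A)k+nk+k^3)$ time.
The main step is a reduction to the Frobenius norm: multiply the rows and the columns of $A$ by independent random scalars, and double the target rank.
The proof needs no $p$-stable variables, Lewis weights, Dvoretzky embeddings, strong coresets or merge-and-reduce. Its only non-elementary ingredient is the matrix Bernstein inequality.
The one-round distributed protocol follows as well.
\end{abstract}

\section{Introduction}

Column subset selection asks for a few columns $A_I$ of a matrix $A\in\R^{d\times n}$ whose span fits all of $A$. We measure the fit by $\min_V\|A_IV-A\|_p$, where $\|X\|_p=(\sum_{i,j}|X_{ij}|^p)^{1/p}$ and $1\le p<2$, and we call the problem with target rank $k$ by its usual name, $k$-CSS$_p$. This loss gives less weight to outliers than the Frobenius norm does. It is also harder to analyze, since orthogonal projections and singular values no longer describe the optimum.

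In this work we show that, for the streaming guarantee of Jiang, Li, Li, Mahankali and Woodruff~\cite{JLLMW}, a random diagonal rescaling removes this difficulty. All the remaining work takes place in the Frobenius norm.

\subsection{Background: $k$-CSS$_p$ in the Streaming Model}

Offline algorithms for $k$-CSS$_p$ were developed in~\cite{SWZ,CGKLPW,MW}. With $k\poly(\log k)$ columns, no algorithm can approximate the best rank-$k$ error within a factor better than $k^{1/p-1/2-o(1)}$~\cite{SWZ,MW}.

The first single-pass algorithm is Theorem~2 of~\cite{JLLMW}. It outputs $k\poly(\log k)$ columns, and with probability $1-o(1)$ their error is at most $\Ot(k^{1/p-1/2})$ times that of the best $k$ columns. The stated space is $\Ot(dk)$ and the stated time is $\Ot(\nnz(A)k+nk+k^3)$. Here and below, $\Ot$ hides powers of $\log(nd)$.

\subsection{Streaming $k$-CSS$_p$: Our Results}

Theorem~\ref{thm:main} proves all of these guarantees, including the running time, for arbitrary real input. It outputs $O(k\log 2k)$ columns, fails with probability $O(1/\log n)$, and has approximation factor $O(k^{1/p-1/2}\log^7 n)$. We compare with the best rank-$k$ matrix, which is at least as good as the best $k$ columns. The argument of~\cite{JLLMW} can also be adapted to this benchmark, so our contribution is the simpler proof.

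\subsection{Streaming $k$-CSS$_p$: Our Techniques}

Put $\alpha=1/p-1/2$. We replace $A$ by $B=DAW$, where $D$ and $W$ are diagonal and their entries are independent with tail roughly $x^{-p}$. Two estimates connect the problems for $A$ and $B$.

First, for every set of $\Ot(k)$ columns, the $\ell_p$ error on $A$ is at most $\Ot(k^{2\alpha})$ times the Frobenius error on $B$. One factor $k^\alpha$ comes from $D$ and the other from $W$. Second, the best rank-$2k$ Frobenius error of $B$ is at most $\Ot(k^{-\alpha})$ times the best rank-$k$ error of $A$ in $\ell_p$. The extra $k$ dimensions are spent on the $k$ largest columns of the rescaled residual. Multiplying the two estimates gives $\Ot(k^\alpha)$.

It therefore suffices to select columns of $B$ in the Frobenius norm, and we may lose logarithmic factors in doing so. We keep a column for as long as its leverage score in a sparse sketch of $B$ stays above a random threshold. Scores can only fall as the stream proceeds, so a discarded column is never needed again. At the end, greedy pivoting cuts the sample down to $O(k\log 2k)$ columns.

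\subsection{Comparison with Alternative Approaches}

The proof in~\cite{JLLMW} uses a dense $p$-stable sketch to pass to the $\ell_{p,2}$ norm, the $\ell_p$ norm of the Euclidean column lengths. It then maintains strong coresets~\cite{SW} in a merge-and-reduce tree, which requires high-probability Lewis weight sampling~\cite{CP,BLM}. It finishes with a separate $\ell_{p,2}$ selection algorithm, based on~\cite{CW} and on Dvoretzky's theorem.

Later work gives online algorithms and better strong coresets for the $\ell_{p,2}$ problem~\cite{WY23,WY24,LMW}. Using these in the argument of~\cite{JLLMW} improves one component, but still requires both the $p$-stable sketch and a sampling theorem for $p\ne2$. Such coresets preserve the cost of every $k$-dimensional subspace. We neither need nor prove that stronger property.

\subsection{Technical Novelty and Borrowed Ideas}

To our knowledge, the two-sided reduction in Lemmas~\ref{lem:lower} and~\ref{lem:upper} is new. Its ingredients, and the Frobenius part of the proof, come from earlier work.

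\begin{itemize}
\item \textbf{Rescaling.} Heavy-tailed scalings appear in precision sampling~\cite{AKO}. Woodruff and Zhang~\cite{WZ} rescale rows and then apply a sparse sketch to embed $\ell_p$ subspaces. Esfandiari et al.~\cite{EKMWZ} rescale the points of a stream to reduce $\ell_p$ subspace approximation to its $\ell_\infty$ version, with a larger polynomial loss in $k$. From~\cite{JLLMW} we take the plan of proving a lower bound for all column subsets, by a net and a union bound, and an upper bound for just one optimal solution.

\item \textbf{Sketching and sampling.} Lemmas~\ref{lem:sketch} and~\ref{lem:sample} are versions of standard results~\cite{Sarlos,DMM}. Tropp~\cite{Tropp25} has sharper bounds for the sparse sketch. Cohen, Musco and Musco~\cite{CMM} use decreasing scores to select columns in one pass. Running their algorithm on $B$ already gives the approximation and space bounds with constant probability. We give a direct argument that also yields the required time and success probability.

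\item \textbf{Pivoting.} The greedy rule is that of Businger and Golub~\cite{BG}. Determinant arguments like the one in Lemma~\ref{lem:pivot} appear in~\cite{DPW,Gilles}.
\end{itemize}

\section{Problem Setting}

\begin{definition}[Column-Update Streaming Model]
The algorithm knows $n,d,k,p$. It sees the columns $a_1,\dots,a_n$ of $A$ once each, in an arbitrary fixed order, as lists of nonzero entries. As in the analysis of~\cite{JLLMW}, a real number occupies one word, and scalar operations and random draws take unit time.
\end{definition}

\begin{definition}[Column Partition Model]
The columns of $A$ are divided among $s$ servers, each of which can talk to a coordinator. The cost is the total number of words sent.
\end{definition}

\begin{definition}[Optimal Errors]
We write
\[
\OPT=\min_{\rank A'\le k}\|A-A'\|_p,\qquad \tail_r(X)=\min_{\rank X'\le r}\|X-X'\|_F .
\]
\end{definition}

The setting of~\cite{JLLMW} is $n\gg d$. We assume $k\le d\le n$ and $n\ge2$. (If $k>d$, use $k=d$. If $d>n$, pad with zero columns.) The parameters throughout are
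\[
\alpha=\tfrac1p-\tfrac12,\qquad r=2k,\qquad m=\lceil 8r\log_2(2r)\rceil,\qquad L=\lceil120\ln n\rceil,\qquad t=rL .
\]
Thus $m=O(k\log 2k)$ and $t=\Ot(k)$. We write $\|X\|$ for the operator norm and $X^\dagger$ for the pseudoinverse.

\section{Preliminaries}\label{sec:prelim}

This section states five lemmas, which are proved in full in the appendices. Only the first two involve $p$.

\subsection{From the $\ell_p$ Norm to the Frobenius Norm}\label{sec:reduce}

A \emph{rescaling matrix} is a diagonal matrix whose diagonal entries are independent copies of
\[
w=(n/u)^{1/p},\qquad u\text{ uniform on }\{1,\dots,n\}.
\]
Note that $1\le w\le n$ and $\E w^p=H_n=1+\frac12+\dots+\frac1n$. Let $D\in\R^{d\times d}$ and $W=\mathrm{diag}(w_1,\dots,w_n)$ be independent rescaling matrices. Set $B=DAW$, with columns $b_j=w_jDa_j$.

\begin{lemma}[Rescaled Error Lower Bound]\label{lem:lower}
Let $K=6(m+1)\ln n$. With probability at least $1-2/n$, every $I\subseteq[n]$ with $|I|\le m$ satisfies
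\[
\min_V\|A_IV-A\|_p\le 50K^{2\alpha}\min_V\|B_IV-B\|_F .
\]
\end{lemma}

\begin{lemma}[Rescaled Error Upper Bound]\label{lem:upper}
With probability at least $1-1/H_n$,
\[
\tail_{2k}(B)\le k^{-\alpha}H_n^{3}\,\OPT .
\]
\end{lemma}

\subsection{Sketching and Sampling in the Frobenius Norm}\label{sec:frob}

The \emph{sparse sketch} $S\in\R^{t\times d}$ has independent entries. Each equals $L^{-1/2}$ with probability $1/(2r)$, equals $-L^{-1/2}$ with the same probability, and is zero otherwise.

\begin{lemma}[Sketching]\label{lem:sketch}
Fix $B\in\R^{d\times n}$. With probability $1-O(1/L)$, there is a matrix $Y$ of rank at most $r$ with
\[
\|B-YSB\|_F\le3\sqrt L\,\tail_r(B).
\]
\end{lemma}

The \emph{leverage score} of column $j$ of a matrix $R$ with $t$ rows is
\[
\tau_j=R_{*j}^T(RR^T)^\dagger R_{*j}=\min\{\|c\|_2^2: Rc=R_{*j}\}.
\]
By the first formula, $\sum_j\tau_j=\rank R\le t$. By the second, adding columns to $R$ cannot increase $\tau_j$.

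Given independent uniform $v_j\in(0,1]$, the \emph{sample} of $R$ is $J=\{j:v_j\le L\tau_j\}$. It contains $j$ with probability $\pi_j=\min(1,L\tau_j)$. Let $\Omega$ be diagonal, with $\Omega_{jj}=\pi_j^{-1/2}$ for $j\in J$ and $\Omega_{jj}=0$ otherwise. Since $\E\,\Omega_{jj}^2\le1$, every fixed $Z$ with $n$ columns satisfies
\begin{equation}\label{eq:unbiased}
\E\|Z\Omega\|_F^2\le\|Z\|_F^2 .
\end{equation}

\begin{lemma}[Sampling]\label{lem:sample}
Fix $R\in\R^{t\times n}$. With probability at least $1-1/n$, every matrix $X$ with $t$ columns satisfies $\|XR\|_F\le\sqrt2\,\|XR\Omega\|_F$.
\end{lemma}

\subsection{Greedy Pivoting}\label{sec:pivot}

\emph{Greedy pivoting} repeatedly selects the column farthest, in Euclidean distance, from the span of those already selected. It stops after $m$ steps, or earlier if all distances are zero.

\begin{lemma}[Pivoting]\label{lem:pivot}
On a matrix $X$ with $N$ columns, greedy pivoting returns a set $I$ with
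\[
\min_V\|X_IV-X\|_F\le2\sqrt{N/r}\,\tail_r(X).
\]
Given $X^TX$, it takes $O(mN^2)$ time and $O(N^2)$ space.
\end{lemma}

\section{A Streaming Algorithm for $k$-CSS$_p$}

Algorithm~\ref{alg:stream} maintains the sample of $R=SB$, together with the exact matrix $M=RR^T$ for the columns seen so far. To save time, it recomputes the scores only after $t^2$ new nonzero entries have arrived.

\begin{algorithm}[ht]
\caption{One-pass $k$-CSS$_p$ by diagonal rescaling}\label{alg:stream}
\begin{algorithmic}[1]
\STATE Draw $D$ and $S$. Set $M\gets0$ and $J\gets\emptyset$.
\FOR{each nonzero column $a_j$ in the stream}
\STATE Draw $w_j$ and $v_j$. Set $b_j\gets w_jDa_j$ and $M\gets M+(Sb_j)(Sb_j)^T$.
\STATE Add $j$ to $J$. Store $v_j$ and the sparse vectors $a_j$, $b_j$, $Sb_j$.
\STATE If at least $t^2$ nonzeros of $A$ have arrived since the last \textsc{Filter} (or the start), call \textsc{Filter}.
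\ENDFOR
\STATE Call \textsc{Filter}.\label{line:last}
\STATE Run greedy pivoting on the columns $b_j/\sqrt{\min(1,L\tau_j)}$, $j\in J$. Return the selected set $I$ and $A_I$.\label{line:pivot}
\end{algorithmic}
\smallskip
\textsc{Filter}: compute $M^\dagger$. For each $j\in J$, set $\tau_j\gets(Sb_j)^TM^\dagger(Sb_j)$, and delete $j$ and its data if $v_j>L\tau_j$.
\end{algorithm}

\begin{theorem}[One-Pass $k$-CSS$_p$]\label{thm:main}
Let $A\in\R^{d\times n}$ and $p\in[1,2)$. Algorithm~\ref{alg:stream} makes one pass and outputs $O(k\log 2k)$ columns $A_I$. With probability $1-O(1/\log n)$,
\[
\min_V\|A_IV-A\|_p\le O\big(k^{1/p-1/2}\log^7n\big)\,\OPT ,
\]
and the algorithm uses $\Ot(dk)$ words of space and $\Ot(\nnz(A)k+nk+k^3)$ time.
\end{theorem}

Since $\OPT\le\min_{|T|=k}\min_V\|A_TV-A\|_p$, this implies Theorem~2 of~\cite{JLLMW}. The resource bounds can be made worst-case by aborting when they are exceeded.

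\begin{proof}
\textbf{The Stored Columns:}
Condition on $B$ and $S$. Scores never increase, so a column that failed an earlier test would also fail the current one. Hence, after each call to \textsc{Filter}, $J$ is exactly the sample of the columns of $R=SB$ seen so far.

The size of this sample is a sum of independent indicators with mean at most $Lt$. By the Chernoff bound, it exceeds $2Lt$ with probability at most $e^{-Lt/3}$. There are at most $n+1$ calls, at times that depend only on $A$. So, except with probability $O(1/n)$, we have $|J|\le2Lt$ after every call.

\textbf{Approximation Factor:}
Take $Y$ from Lemma~\ref{lem:sketch} and put $Z=B-YR$, which does not depend on the $v_j$. Let $\Omega$ be the weight matrix of the final sample. By Lemma~\ref{lem:sketch}, \eqref{eq:unbiased} and Markov's inequality, with probability $1-O(1/L)$,
\[
\|Z\|_F\le3\sqrt L\,\tail_r(B),\qquad \|Z\Omega\|_F\le\sqrt L\,\|Z\|_F .
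\]
Assume also the conclusions of Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:sample}. The total failure probability is $O(1/\log n)$.

Let $Q$ project onto the orthogonal complement of the span of $B_I$. Line~\ref{line:pivot} runs on the nonzero columns of $B\Omega=YR\Omega+Z\Omega$, and $YR\Omega$ has rank at most $r$. Lemma~\ref{lem:pivot} therefore gives
\[
\|QB\Omega\|_F\le2\sqrt{2Lt/r}\,\|Z\Omega\|_F\le3L\,\|Z\Omega\|_F .
\]
It follows that
\begin{align*}
\|QB\|_F&\le\|Z\|_F+\|QYR\|_F&&\text{since }B=YR+Z\\
&\le\|Z\|_F+\sqrt2\,\|QYR\Omega\|_F&&\text{by Lemma~\ref{lem:sample}}\\
&\le\|Z\|_F+\sqrt2\,\big(\|QB\Omega\|_F+\|Z\Omega\|_F\big)&&\text{since }YR=B-Z\\
&\le O(L^2)\,\tail_{2k}(B).
\end{align*}
Lemma~\ref{lem:lower} holds for all sets of at most $m$ columns, so it applies to $I$. Together with Lemma~\ref{lem:upper}, it gives
\[
\min_V\|A_IV-A\|_p\le50K^{2\alpha}\cdot O(L^2)\cdot k^{-\alpha}H_n^3\,\OPT=O(k^\alpha\log^7n)\,\OPT ,
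\]
because $K=O(k\log^2n)$ and $2\alpha\le1$.

\textbf{Space Complexity:}
A column of $S$ has $L$ nonzeros in expectation. By the Chernoff bound, all its columns have at most $2L$ nonzeros, except with probability $de^{-L/3}\le1/n$. Then $\nnz(Sb_j)\le2L\nnz(a_j)$.

At any time we hold at most $2Lt$ columns that survived the last \textsc{Filter}, and newer columns with fewer than $t^2+d$ nonzeros of $A$ in total. The matrices $D,S,M,M^\dagger$ and the final Gram matrix take $\Ot(d+k^2)$ words. As $k\le d$, the total is $\Ot(dk)$.

\textbf{Running Time:}
Drawing $D$ and $S$ takes $O(td)=\Ot(nk)$ time. Computing $Sb_j$ takes $\Ot(\nnz(a_j))$ time. Updating $M$, or evaluating one score from $M^\dagger$, takes
\[
O\big(\nnz(Sb_j)^2\big)\le O\big(\min\{t^2,\ tL\nnz(a_j)\}\big)
\]
time. So updates and first tests cost $\Ot(\nnz(A)k)$ in total. Each \textsc{Filter} spends a further $\Ot(t^3)$ on $M^\dagger$ and on the survivors of the previous call. There are at most $1+\nnz(A)/t^2$ calls, which contribute $\Ot(k^3+\nnz(A)k)$. Finally, the Gram matrix for line~\ref{line:pivot} takes $O(|J|\nnz(A))$ time by sparse inner products, and pivoting takes $O(m|J|^2)=\Ot(k^3)$.
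\end{proof}

\section{A Distributed Protocol for $k$-CSS$_p$}

\begin{theorem}[One-Round $k$-CSS$_p$]
In the column partition model, there is a one-round protocol with $\Ot(sdk)$ words of communication that achieves the output size, approximation factor and success probability of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The coordinator broadcasts $D$ and $S$. Each server runs the loop of Algorithm~\ref{alg:stream} on its own columns and replies with its matrix $M$ and its stored columns. By the space analysis above, each message has $\Ot(dk)$ words. The coordinator adds the matrices $M$, unites the sets $J$, and executes lines~\ref{line:last} and~\ref{line:pivot}.

A score computed on one server is at least the score of the same column in all of $SB$. So the final $J$ is again exactly the sample of $SB$, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}

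Rescaling rows and columns reduces $k$-CSS$_p$ to rank-$2k$ column selection in the Frobenius norm, at a cost of $\Ot(k^{1/p-1/2})$. The rescaling is oblivious and preserves sparsity, so it can be applied in a stream or on separate servers. We have not tried to optimize the logarithmic factors.

\appendix

\section{Proof of the Reduction (Section~\ref{sec:reduce})}

\subsection{Rescaled Error Lower Bound (Lemma~\ref{lem:lower})}

We first treat a single vector. The same estimate will then be used for both $D$ and $W$.

\begin{auxlemma}{1.1}[Rescaling One Vector]\label{lem:vector}
Fix $K\ge1$ and a vector $x$ with at most $n$ coordinates, and let $G$ be a rescaling matrix. With probability at least $1-e^{-K}$, we have $\|x\|_p\le5K^\alpha\|Gx\|_2$.
\end{auxlemma}

\begin{proof}
For every $z\ge0$ we claim that
\[
\E\,e^{-w^2z^2}\le e^{-(z^p-1/n)/2}.
\]
If $z>1$, this holds because $w^2z^2\ge z^p$. If $z\le1$, the event $wz\ge1$ has probability $q=\lfloor nz^p\rfloor/n\ge z^p-1/n$, so the expectation is at most $1-q+q/e\le e^{-q/2}$.

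By homogeneity, assume $\|x\|_p^p=5K$. Markov's inequality and independence give
\[
\Pr\big[\|Gx\|_2^2\le K\big]\le e^K\,\E\,e^{-\|Gx\|_2^2}\le e^{K-(5K-1)/2}\le e^{-K}.
\]
Outside this event, $5K^\alpha\|Gx\|_2\ge5K^{1/p}\ge\|x\|_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
There are at most $n^{m+1}$ nonzero subspaces spanned by at most $m+1$ columns of $A$. In each, fix a $\frac12n^{-3/2}$-net of the unit sphere, with respect to the $\ell_p$ norm. By the usual volume comparison, each net can be chosen with at most $(1+4n^{3/2})^{m+1}\le n^{4(m+1)}$ points. Also, for each of the at most $(n+1)^m$ sets $I$, define $\rho^I\in\R^n$ by
\[
\rho^I_j=\min_c\|a_j-A_Ic\|_p .
\]
None of these vectors depends on $D$ or $W$. Apply Lemma~\ref{lem:vector} with $G=D$ to every net point, and with $G=W$ to every $\rho^I$. The total failure probability is at most $2n^{5(m+1)}e^{-K}\le2/n$.

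Let $x$ lie in one of the subspaces, with $\|x\|_p=1$, and let $y$ be a nearest net point. The diagonal entries of $D$ lie in $[1,n]$, so
\[
\|D(x-y)\|_2\le n\|x-y\|_p\le\tfrac12n^{-1/2}\le\tfrac12\|y\|_2\le\tfrac12\|Dy\|_2 .
\]
Hence $\|x\|_p=\|y\|_p\le5K^\alpha\|Dy\|_2\le10K^\alpha\|Dx\|_2$. By homogeneity, $\|x\|_p\le10K^\alpha\|Dx\|_2$ for every vector of the form $x=a_j-A_Ic$. Since $DA_I$ and $B_I$ have the same column span,
\[
w_j\rho^I_j\le10K^\alpha\min_c\|w_jD(a_j-A_Ic)\|_2=10K^\alpha\min_c\|b_j-B_Ic\|_2 .
\]
Summing squares over $j$, we obtain
\[
\min_V\|A_IV-A\|_p=\|\rho^I\|_p\le5K^\alpha\|W\rho^I\|_2\le50K^{2\alpha}\min_V\|B_IV-B\|_F .\qedhere
\]
\end{proof}

\subsection{Rescaled Error Upper Bound (Lemma~\ref{lem:upper})}

\begin{proof}
Let $A'$ attain $\OPT$, and put $\Delta=D(A-A')W$. Then $\E\|\Delta\|_p^p=H_n^2\,\OPT^p$. By Markov's inequality, $\|\Delta\|_p\le H_n^3\,\OPT$ with probability at least $1-1/H_n$.

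Let $z_1\ge z_2\ge\cdots$ be the Euclidean lengths of the columns of $\Delta$. Since $p\le2$, we have $\sum_jz_j^p\le\|\Delta\|_p^p$, and so $z_j\le k^{-1/p}\|\Delta\|_p$ for $j>k$. Adding the $k$ longest columns of $\Delta$, in their positions, to $DA'W$ gives a matrix of rank at most $2k$. The standard estimate of Stechkin now finishes the proof:
\[
\tail_{2k}(B)^2\le\sum_{j>k}z_j^2\le\big(k^{-1/p}\|\Delta\|_p\big)^{2-p}\sum_jz_j^p\le k^{-2\alpha}\|\Delta\|_p^2 .\qedhere
\]
\end{proof}

\section{Proof of the Frobenius Lemmas (Sections~\ref{sec:frob} and~\ref{sec:pivot})}

\begin{bernstein}[{\cite[Theorem~1.4]{Tropp12}}]
Let $Y_i$ be finitely many independent random symmetric $q\times q$ matrices with $\E Y_i=0$ and $\lambda_{\max}(Y_i)\le\beta$ almost surely. Let $\sigma^2=\|\sum_i\E Y_i^2\|$. For $\theta\ge0$,
\[
\Pr\Big[\lambda_{\max}\Big(\sum_iY_i\Big)\ge\theta\Big]\le q\exp\Big(\frac{-\theta^2/2}{\sigma^2+\beta\theta/3}\Big).
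\]
\end{bernstein}

Both Lemma~\ref{lem:sketch} and Lemma~\ref{lem:sample} use it in the following form.

\begin{auxlemma}{3.1}[Lower Tail]\label{lem:tail}
Let $X_i$ be finitely many independent positive semidefinite $q\times q$ matrices with $\sum_i\E X_i=\Id$. Suppose each $X_i$ is deterministic or satisfies $\E X_i^2\preceq\eps\,\E X_i$. Then $\sum_iX_i\succeq\frac12\Id$ with probability at least $1-qe^{-1/(10\eps)}$.
\end{auxlemma}

\begin{proof}
Put $Y_i=\E X_i-X_i$, which vanishes for deterministic terms. For the other terms, $(\E X_i)^2\preceq\E X_i^2\preceq\eps\,\E X_i$, so $\lambda_{\max}(Y_i)\le\|\E X_i\|\le\eps$. Also $\E Y_i^2\preceq\eps\,\E X_i$, so $\sigma^2\le\eps$. Take $\beta=\eps$ and $\theta=\frac12$.
\end{proof}

\subsection{Sketching (Lemma~\ref{lem:sketch})}

\begin{proof}
Assume $B\neq0$. Write $B=F+E$ with $\rank F\le r$ and $\|E\|_F=\tail_r(B)$. Let the columns of $U$ be an orthonormal basis of the column span of $F$. For each row $s_h^T$ of $S$, put $X_h=U^Ts_hs_h^TU$.

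The entries of $S$ are symmetric, with second moment $1/t$ and fourth moment $1/(tL)$. Thus $\E X_h=\Id/t$, and for unit vectors $x,y\in\R^d$,
\[
\E\,\langle s_h,x\rangle^2\langle s_h,y\rangle^2\le\frac{1+2\langle x,y\rangle^2}{t^2}+\frac1{tL}\sum_ix_i^2y_i^2 .
\]
Take $x=Uz$ for a unit vector $z$, and sum over the at most $r$ columns $y$ of $U$. The rows of $U$ have length at most $1$, so
\[
z^T\,\E[X_h^2]\,z\le\frac{3r}{t^2}+\frac1{tL}=\frac4L\cdot\frac1t .
\]
Lemma~\ref{lem:tail} with $\eps=4/L$ shows that $(SU)^T(SU)\succeq\frac12\Id$, except with probability $ne^{-L/40}\le n^{-2}$.

In that case $Y=U(SU)^\dagger$ has rank at most $r$, with $\|Y\|\le\sqrt2$ and $YSF=F$. Hence
\[
\|B-YSB\|_F=\|E-YSE\|_F\le\|E\|_F+\sqrt2\,\|SE\|_F .
\]
Finally, $\E\|SE\|_F^2=\|E\|_F^2$, so $\|SE\|_F\le\sqrt L\,\|E\|_F$ with probability at least $1-1/L$.
\end{proof}

\subsection{Sampling (Lemma~\ref{lem:sample})}

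\begin{proof}
Assume $R\ne0$. Let $[y_1,\dots,y_n]$ be a matrix whose rows form an orthonormal basis of the row space of $R$. Then $\sum_jy_jy_j^T=\Id$ and $\|y_j\|_2^2=\tau_j$.

Put $X_j=\Omega_{jj}^2\,y_jy_j^T$, so that $\E X_j=y_jy_j^T$. If $\pi_j\in\{0,1\}$, then $X_j$ is deterministic. Otherwise $\E X_j^2=(\tau_j/\pi_j)\,y_jy_j^T=\E X_j/L$. By Lemma~\ref{lem:tail}, $\sum_jX_j\succeq\frac12\Id$ except with probability $ne^{-L/10}\le1/n$. This says that $\|x^T\Omega\|_2^2\ge\frac12\|x\|_2^2$ for every $x^T$ in the row space of $R$. Apply this to each row of $XR$.
\end{proof}

\subsection{Pivoting (Lemma~\ref{lem:pivot})}

\begin{proof}
If the procedure stops early, the error is zero. Otherwise, let $\delta_1\ge\dots\ge\delta_m>0$ be the distances of the selected columns at the times of their selection. Every column ends within distance $\delta_m$ of the span of $X_I$, so it suffices to show that $\delta_m\le2\tail_r(X)/\sqrt r$.

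Gram--Schmidt, in the order of selection, gives $X_I=U\,\mathrm{diag}(\delta_1,\dots,\delta_m)\,T$. Here $U$ has orthonormal columns, and $T$ is upper triangular with unit diagonal. At step $i$ no column had a residual longer than $\delta_i$, so $|T_{ij}|\le1$ and $\|T\|\le m$.

Write $\sigma_i(\cdot)$ for the $i$th largest singular value. Since $r\ge2$, our choice of $m$ gives $2m\le(2r)^4$, and hence $(2m)^{2r}\le(2r)^{8r}\le2^m$. Therefore
\[
1=\det T\le m^{2r}\,\sigma_{2r}(T)^{m-2r}\le\big(2\sigma_{2r}(T)\big)^{m-2r},
\]
so $\sigma_{2r}(T)\ge\frac12$. It follows that
\[
\frac{\delta_m}2\le\sigma_{2r}(X_I)\le\sigma_{2r}(X)\le\Big(\frac1r\sum_{i=r+1}^{2r}\sigma_i(X)^2\Big)^{1/2}\le\frac{\tail_r(X)}{\sqrt r}.
\]

For the running time, maintain the Gram matrix $\Gamma$ of the residuals, starting from $X^TX$. Each step selects the $i$ with the largest $\Gamma_{ii}$ and subtracts $\Gamma_{*i}\Gamma_{i*}/\Gamma_{ii}$ from $\Gamma$, in $O(N^2)$ time.
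\end{proof}

\end{document}
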